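\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Proj}{\operatorname{Proj}_{\R}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\osc}{\operatorname*{osc}}

\title[A short proof of a continuum theorem]{A short proof of the continuum
theorem for an elliptic problem with quadratic gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem
\[
-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x),\quad
u\in H^1_0(\Omega)\cap L^\infty(\Omega),
\]
in a bounded domain of $\R^N$, $N\ge3$, with $\mu$ bounded, $c\gneqq0$ and
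$c,h\in L^p(\Omega)$, $p>N/2$. Arcoya, De Coster, Jeanjean and Tanaka described
its solutions for $\lambda\le0$, continued them to $\lambda>0$, and showed that
the continuum returns to infinity at $\lambda=0$ when $\mu\ge\mu_1>0$ and
$h\gneqq0$. We give a short proof of these three results. It needs no regularity
theory for quasilinear equations, and the a priori bound for $\lambda>0$ comes
from H\"older's inequality. The third result requires more of the boundary than
was originally stated. We prove it under a condition that every Lipschitz domain
satisfies, and we show by an example that it is false under the original
hypothesis alone.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded domain satisfying condition (A) of
\cite[p.~6]{LU}: there are $r_0,\theta_0>0$ such that, for $x\in\partial\Omega$
and $r<r_0$, each component of $\Omega\cap B_r(x)$ has measure at most
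$(1-\theta_0)\meas B_r(x)$. This note concerns the problem
\[
-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x),\quad
u\in H^1_0(\Omega)\cap L^\infty(\Omega),\tag{$P_\lambda$}
\]
where $\lambda\in\R$ and
\[
c,h\in L^p(\Omega)\ \text{ with } p>\tfrac N2,\qquad c\gneqq0,\qquad
\mu\in L^\infty(\Omega).\tag{A1}
\]

When $\lambda c$ is bounded above by a negative constant, existence goes back to
Boccardo, Murat and Puel \cite{BMP1,BMP2} and uniqueness to \cite{BaMu,BBGK}. For
$\lambda=0$ and small $h$, see \cite{FM}. For constant $\mu$ and small
$\lambda>0$, Jeanjean and Sirakov \cite{JS} found two solutions by variational
methods. The global picture for variable $\mu$ is due to Arcoya, De Coster,
Jeanjean and Tanaka \cite{ACJT}, and our purpose is to prove it simply.

Their first theorem uses the space
$W_c=\{\phi\in H^1_0(\Omega):c\phi=0\text{ a.e.}\}$ and the condition
\[
\inf_{\phi\in W_c,\ \|\nabla\phi\|_2=1}\int_\Omega
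\big(|\nabla\phi|^2-\|\mu^\pm\|_\infty h^\pm\phi^2\big)\,dx>0
\quad\text{for both signs.}\tag{Hc}
\]
This condition is void if $c>0$ a.e., which is how we read the case
$\meas(\Omega\setminus\operatorname{Supp}c)=0$ of \cite{ACJT}. Solutions are
continuous on $\overline\Omega$ (Lemma \ref{compact}), and we put
\[
\Sigma=\{(\lambda,u)\in\R\times C(\overline\Omega):u\text{ solves }(P_\lambda)\}.
\]

\begin{thm}\label{T1}
Let {\rm(A1)} and {\rm(Hc)} hold.
\begin{enumerate}
\item[1)] For each $\lambda<0$ there is exactly one solution $u_\lambda$ of
$(P_\lambda)$.
\item[2)] These solutions lie on an unbounded continuum $\CC\subset\Sigma$, so
that $]-\infty,0[\,\subset\Proj\CC$.
\item[3)] If $(P_0)$ has a solution $u_0$, it has no other, and
$\|u_\lambda-u_0\|_\infty\to0$ as $\lambda\to0^-$. Otherwise
$\|u_\lambda\|_\infty\to\infty$ as $\lambda\to0^-$, and $0$ is a bifurcation
point from infinity.
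\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
Let {\rm(A1)} hold and let $(P_0)$ have a solution.
\begin{enumerate}
\item[1)] For each $\lambda\le0$ there is exactly one solution $u_\lambda$ of
$(P_\lambda)$.
\item[2)] These solutions lie on a continuum $\CC\subset\Sigma$ whose part in
$\{\lambda\ge0\}$ is unbounded. Moreover $]-\infty,a]\subset\Proj\CC$ for some
$a>0$.
\end{enumerate}
\end{thm}

Multiplicity is obtained under the assumption
\[
\text{(A1) holds},\qquad h\gneqq0,\qquad 0<\mu_1\le\mu(x)\le\mu_2.\tag{A2}
\]
Let $\gamma_1>0$ be the first eigenvalue of $-\Delta\varphi=\gamma c(x)\varphi$
in $H^1_0(\Omega)$, and let $\varphi_1$ be a positive eigenfunction. It is bounded
and continuous. We shall need that
\[
\varphi_1^{-\varepsilon}\in L^1(\Omega)\quad\text{for some }\varepsilon>0.\tag{B}
\]
This holds whenever $\partial\Omega$ is Lipschitz (Lemma \ref{lip}).

\begin{thm}\label{T3}
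Let {\rm(A2)} and {\rm(B)} hold and let $(P_0)$ have a solution. The continuum
$\CC$ of Theorem \ref{T2} has the following properties.
\begin{enumerate}
\item[1)] Its elements are nonnegative, and $\Proj\CC=\,]-\infty,\overline\lambda]$
with $0<\overline\lambda<\gamma_1$.
\item[2)] It bifurcates from infinity to the right of $\lambda=0$: it contains a
sequence $(\lambda_n,u_n)$ with $\lambda_n\to0^+$ and $\|u_n\|_\infty\to\infty$.
\item[3)] For some $\lambda_0\in\,]0,\overline\lambda]$, it contains two distinct
solutions of $(P_\lambda)$ for every $\lambda\in\,]0,\lambda_0[$.
\end{enumerate}
\end{thm}

Theorems \ref{T1} and \ref{T2} are Theorems 1.1 and 1.2 of \cite{ACJT}. Theorem
\ref{T3} is Theorem 1.3 of \cite{ACJT}, except that (B) is not listed there. The
proof given there does, however, invoke the inequalities
\[
\|w/\varphi_1^\tau\|_s\le C\|\nabla w\|_2,\qquad 0\le\tau\le1,\quad
\tfrac1s=\tfrac12-\tfrac{1-\tau}N,
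\]
of Brezis and Turner \cite{BT}, which were established in smooth domains. They
imply (B): take $\tau=1$ and $w=\varphi_1^{3/4}$. (That $w\in H^1_0(\Omega)$ is
seen by testing the equation of $\varphi_1$ with
$\sqrt{\varphi_1+\eta}-\sqrt\eta$ and letting $\eta\to0$.) Our last result says
what is true under (A) alone. It shows that (B) cannot be omitted.

\begin{thm}\label{T4}
{\rm1)} Let {\rm(A2)} hold and let $(P_0)$ have a solution. Then $\CC$ lies in
$\{\lambda<\gamma_1,\ u\ge0\}$. For all small $\lambda>0$, $(P_\lambda)$ has two
nonnegative solutions, and the norm of one of them tends to infinity as
$\lambda\to0^+$.

{\rm2)} For each $N\ge3$ there are a bounded domain with the uniform exterior
ball property, hence satisfying {\rm(A)}, and coefficients satisfying {\rm(A2)},
such that $(P_0)$ has a solution $u_0$ and the component of $(0,u_0)$ in $\Sigma$
contains at most one solution for each $\lambda$.
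\end{thm}

\begin{remark}
In \cite{ACJT}, existence rests on an auxiliary variational problem and on the
method of lower and upper solutions. Uniqueness rests on a $W^{1,N}_{loc}$
estimate, obtained from higher integrability, Miranda's interpolation theorem and
a bootstrap; see also \cite{ACJT2}. Compactness rests on De Giorgi classes, and
the a priori bound on the inequalities above. Later a priori bounds allow more
general signs or operators, in domains of class at least $C^{1,1}$. They use the
Brezis--Turner method \cite{DJ}, weighted Lebesgue spaces \cite{So}, or boundary
weak Harnack inequalities \cite{DFJ,NS}; see also \cite{Si}. None of these tools
is needed here. Besides Sobolev's inequality, the maximum principle and the mean
value inequality, we use only the H\"older estimate for the Poisson equation and
degree theory.
\end{remark}

\begin{remark}
We keep from \cite{ACJT} the continuation scheme, the operator $K$ of Section
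\ref{S5}, Corollary \ref{unique}, Lemma \ref{sign}, and the idea of using both
$e^{\mu_1u}$ and $e^{\mu_2u}$, the first being tested against $\varphi_1$. The
exponential substitution is classical \cite{KK}, and truncation of the gradient
term follows \cite{BMP1,BMP2}. Souplet \cite{So} also applies the linear $L^\infty$
estimate directly to $e^{ku}-1$. Other debts are indicated where they occur.
\end{remark}

Section \ref{S2} contains the quoted results and a compactness lemma. Sections
\ref{S3}, \ref{S4} and \ref{S5} treat existence, uniqueness and the index.
Section \ref{S6} gives the a priori bound, and Section \ref{S7} proves Theorems
\ref{T1}--\ref{T3}. The Appendix, on which nothing else depends, proves Theorem
\ref{T4}.

\medskip
\begin{center}\textbf{Notation.}\end{center}
\begin{enumerate}
\item $H=H^1_0(\Omega)$, $\|u\|=\|\nabla u\|_2$, $X=H\cap L^\infty(\Omega)$ and
$\delta(x)=\operatorname{dist}(x,\partial\Omega)$.
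\item Equations and inequalities in $\Omega$ are understood weakly, with
(nonnegative) test functions in $X$. Integrals are over $\Omega$ unless stated
otherwise, and $(v)_B$ is the mean of $v$ on $B$.
\item We may assume $p<\infty$, and we fix $q\in\,]N/2,p[$. Recall that $H$ embeds
compactly in $L^{2p'}(\Omega)$, and $L^p(\Omega)$ in $H^{-1}(\Omega)$.
\item A continuum is a closed connected set. The letter $C$ stands for various
positive constants.
\end{enumerate}

\section{Preliminaries}\label{S2}

We quote two classical theorems.

\begin{thm}[{\cite[Theorems III.13.1 and III.14.1]{LU}}]\label{linear}
There are $\alpha\in\,]0,1[$ and $C>0$ such that, for $f\in L^q(\Omega)$, the
solution $Gf\in H$ of $-\Delta v=f$ vanishes on $\partial\Omega$ and satisfies
$\|Gf\|_{C^{0,\alpha}(\overline\Omega)}\le C\|f\|_q$.
\end{thm}

\begin{thm}[{\cite{LS}; see also \cite[Theorem 3.2]{Ra}, \cite{AA}}]\label{cont}
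Let $Y$ be a Banach space and let $T:\R\times Y\to Y$ be completely continuous.
Suppose that $T(0,\cdot)$ has exactly one fixed point $u_0$, and that its
Leray--Schauder index is not zero. Then the components $\CC^\pm$ of $(0,u_0)$ in
$\{(\lambda,u):\pm\lambda\ge0,\ u=T(\lambda,u)\}$ are both unbounded.
\end{thm}

By Theorem \ref{linear} and the maximum principle,
\begin{equation}\label{sup}
w\in X,\quad-\Delta w\le f\qquad\Longrightarrow\qquad w\le Gf\le C\|f\|_q.
\end{equation}
If $u\in X$ satisfies $-\Delta u\le F$ with $F\in L^1(\Omega)$, and $m>0$, then
the test functions $me^{mu}\phi$ give
\begin{equation}\label{exp}
-\Delta(e^{mu}-1)\le me^{mu}\big(F-m|\nabla u|^2\big),
\end{equation}
with equality if $-\Delta u=F$.

The next lemma is known \cite{LU}. For the Laplacian, the usual oscillation
argument \cite[Section 8.9]{GT} needs only the mean value inequality.

\begin{lem}\label{compact}
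Let $m,R>0$. Let $\mathcal U$ be the set of $u\in X$ such that
$\|u\|_\infty\le R$ and $-\Delta u=F$, where $|F|\le m|\nabla u|^2+f$ for some
$f\ge0$ with $\|f\|_p\le R$. Then $\mathcal U\subset C(\overline\Omega)$, and
every sequence in $\mathcal U$ has a subsequence that converges uniformly and in
$H$.
\end{lem}

\begin{proof}
Put $g=G(me^{mR}f)$. By \eqref{exp}, applied to $\pm u$, both functions
$e^{\pm mu}-1-g$ are subharmonic and nonpositive. In particular
$m|u|\le g\le C\delta^\alpha$.

Take concentric balls $B_r\subset B_{3r}\subset\Omega$, and let $S$ and $I$ be the
essential supremum and infimum of $u$ on $B_{3r}$. For a.e.\ $x\in B_r$, the mean
value inequality on $B_{2r}(x)\supset B_r$ gives
\[
e^{mS}-e^{mu(x)}+Cr^\alpha\ge2^{-N}\big(e^{mS}-e^{mu}\big)_{B_r}.
\]
With $\theta=2^{-N}e^{-2mR}$, and arguing in the same way for $-u$, we get
\[
S-u(x)+Cr^\alpha\ge\theta(S-u)_{B_r},\qquad
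u(y)-I+Cr^\alpha\ge\theta(u-I)_{B_r}
\]
for a.e.\ $x,y\in B_r$. Adding them yields
$\osc_{B_r}u\le(1-\theta)\osc_{B_{3r}}u+Cr^\alpha$. By iteration, $\mathcal U$ is
equicontinuous on compact subsets of $\Omega$. Since $|u|\le C\delta^\alpha$, it
is equicontinuous on $\overline\Omega$, and Ascoli's theorem applies.

Testing with $\sinh(mu)$ gives
$m\int e^{-m|u|}|\nabla u|^2\le\sinh(mR)\|f\|_1$, so $\|F\|_1\le C$. Hence, for
$u_1,u_2\in\mathcal U$,
\[
\|u_1-u_2\|^2=\int(F_1-F_2)(u_1-u_2)\le C\|u_1-u_2\|_\infty.\qedhere
\]
\end{proof}

This convergence allows passage to the limit in $(P_\lambda)$. Thus
\emph{$\Sigma$ is closed and its bounded closed subsets are compact}.

\section{Existence results}\label{S3}

Let $d,f\in L^p(\Omega)$ with $d\le0$. We consider
\begin{equation}\label{Pd}
-\Delta u=d(x)u+\mu(x)|\nabla u|^2+f(x),\quad u\in X.
\end{equation}
The point is that, where $u$ is large, $du$ acts like an arbitrarily large
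multiple of $d$.

\begin{prop}\label{exist}
Suppose that there are positive numbers $k$, $\nu$ and
$m_\pm\ge\|\mu^\pm\|_\infty$ such that, for both signs,
\begin{equation}\label{coer}
\|\phi\|^2-m_\pm\int(f^\pm+kd)\phi^2\ge\nu\|\phi\|^2
\quad\text{for all }\phi\in H.
\end{equation}
Then \eqref{Pd} has a solution with $\|u\|_\infty\le C$, where $C$ depends on $d$
and $f$ only through $k$, $\nu$, $m_\pm$ and a bound for $\|d\|_p+\|f\|_p$.
\end{prop}

\begin{proof}
The map $v\mapsto(-\Delta-d)^{-1}(\mu\min\{|\nabla v|^2,n\}+f)$ is continuous on
$H$ and has relatively compact range. By Schauder's theorem it has a fixed point
$u_n$. Moreover $u_n\in X$, because $|u_n|\le G(n|\mu|+|f|)$ by the maximum
principle.

Let $m=m_+$ and $w=e^{mu_n}-1$. Since $se^{ms}\ge k(e^{ms}-1)-C$ for all $s\in\R$,
\eqref{exp} gives
\[
-\Delta w\le me^{mu_n}(du_n+f^+)\le m(f^++kd)w+C(f^++|d|).
\]
Testing with $w^+$ and using \eqref{coer}, we get $\|w^+\|\le C$. As $w\ge-1$, the
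right-hand side above is at most $C(f^++|d|)(1+w^+)$. So, with $1/s=1/q-1/p$,
\eqref{sup} gives
\[
\|w^+\|_\infty\le C(1+\|w^+\|_s)\le
C\big(1+\|w^+\|_\infty^{1-1/s}\|w^+\|_1^{1/s}\big).
\]
Hence $u_n\le C$, uniformly in $n$. The same argument with $m_-$ bounds $-u_n$.
By Lemma \ref{compact}, a subsequence converges uniformly and in $H$, and its
limit solves \eqref{Pd}.
\end{proof}

\begin{cor}\label{neg}
Under {\rm(A1)} and {\rm(Hc)}, $(P_\lambda)$ is solvable for every $\lambda<0$.
\end{cor}

\begin{proof}
Choose $m_\pm>\|\mu^\pm\|_\infty$ so close to $\|\mu^\pm\|_\infty$ that (Hc) still
holds with $m_\pm$ in their place. We check \eqref{coer} for $d=\lambda c$ and
$f=h$. If it fails, say for the sign $+$, for every choice $k=n$, $\nu=1/n$, then
there are $\phi_n$ with $\|\phi_n\|=1$ and
\[
1+nm_+|\lambda|\int c\phi_n^2\le m_+\int h^+\phi_n^2+\frac1n.
\]
A weak limit $\phi$ satisfies $\int c\phi^2=0$ and
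$m_+\int h^+\phi^2\ge1\ge\|\phi\|^2$. Thus $\phi\in W_c\setminus\{0\}$, which
contradicts the choice of $m_+$.
\end{proof}

\section{Uniqueness}\label{S4}

The following comparison principle uses only the continuity of the solutions.
Inequalities like \eqref{form} go back to \cite[Chapter IV]{LU}. The level set
argument in Step 2 is that of \cite{BoMa} and \cite[Theorem 8.1]{GT}, and it also
appears in \cite{ACJT}.

\begin{prop}\label{comp}
Let $u_1,u_2\in X$ satisfy $-\Delta u_i=\mu|\nabla u_i|^2+f_i$ with
$f_i\in L^p(\Omega)$, and let $k_0\ge0$. If $f_1\le f_2$ a.e.\ on
$\{u_1-u_2>k_0\}$, then $u_1-u_2\le k_0$.
\end{prop}

\begin{proof} Let $m=\|\mu\|_\infty$.

\smallskip\noindent{\bf Step 1.} {\it For every $\varepsilon>0$ there is
$C_\varepsilon$ such that}
\begin{equation}\label{form}
J:=\int|\nabla u_i|^2\phi^2\le\varepsilon\|\phi\|^2+C_\varepsilon\|\phi\|_2^2
\quad\text{\it for all }\phi\in X.
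\end{equation}
By Lemma \ref{compact}, $u_i\in C(\overline\Omega)$. Given $\eta>0$, choose a
polynomial $\zeta$ with $|u_i-\zeta|\le\eta$ on $\Omega$. Testing with
$(u_i-\zeta)\phi^2$ gives
\begin{align*}
J&\le\int\phi^2\,\nabla u_i\cdot\nabla\zeta
+2\eta\int|\phi||\nabla u_i||\nabla\phi|+\eta mJ+\eta\int|f_i|\phi^2\\
&\le\big(\tfrac12+\eta+\eta m\big)J+\tfrac12\|\nabla\zeta\|_\infty^2\|\phi\|_2^2
+C\eta\|\phi\|^2.
\end{align*}
For small $\eta$ this is \eqref{form}.

\smallskip\noindent{\bf Step 2.} {\it Conclusion.}
Let $v=u_1-u_2$ and suppose that $M=\max v>k_0$. For $k_0<k<M$, test the
difference of the equations with $z=(v-k)^+\ne0$. This gives
\[
\|z\|^2\le m\int(|\nabla u_1|+|\nabla u_2|)\,z|\nabla z|
\le\tfrac12\|z\|^2+m^2\int(|\nabla u_1|^2+|\nabla u_2|^2)z^2.
\]
By \eqref{form}, $\|z\|\le C\|z\|_2$ with $C$ independent of $k$. Now $\nabla z=0$
a.e.\ outside $\{k<v<M\}$. So the inequalities of Sobolev and H\"older yield
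\[
\|z\|\le C\|z\|_2\le C\|\nabla z\|_{2N/(N+2)}\le
C\big(\meas\{k<v<M\}\big)^{1/N}\|z\|.
\]
The measure tends to $0$ as $k\to M^-$, a contradiction.
\end{proof}

\begin{cor}\label{unique}
Problem \eqref{Pd} has at most one solution, and hence so does $(P_\lambda)$ for
$\lambda\le0$. If $u$ solves $(P_\lambda)$ and $\tilde u$ solves
$(P_{\tilde\lambda})$ with $\lambda\le\tilde\lambda\le0$, then
$\|u\|_\infty\le2\|\tilde u\|_\infty$.
\end{cor}

\begin{proof}
For uniqueness take $k_0=0$ in Proposition \ref{comp}. For the estimate take
$k_0=\|\tilde u\|_\infty$. Where $u-\tilde u>k_0$ we have $u>0$ and $u>\tilde u$,
so $\lambda cu\le\tilde\lambda cu\le\tilde\lambda c\tilde u$. Where
$\tilde u-u>k_0$, these inequalities are reversed. Hence $|u-\tilde u|\le k_0$.
\end{proof}

\section{The fixed point problem and its index}\label{S5}

Take $d\equiv-1$ and $m_\pm=m>\|\mu\|_\infty$. If $\|f\|_p\le R$, then
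\[
m\int|f|\phi^2\le mR\|\phi\|_{2p'}^2\le\tfrac12\|\phi\|^2+mk\|\phi\|_2^2
\]
for some $k=k(R)$, so \eqref{coer} holds. By Proposition \ref{exist} and Corollary
\ref{unique}, the problem
\[
-\Delta u+u=\mu|\nabla u|^2+f,\quad u\in X,
\]
has exactly one solution $Kf$, and $K:L^p(\Omega)\to C(\overline\Omega)$ maps
bounded sets to bounded sets. By Lemma \ref{compact}, their images are relatively
compact. If $f_n\to f$, the same lemma and uniqueness show that every cluster
point of $Kf_n$ equals $Kf$. Hence $K$ is completely continuous, and so is
\[
T:\R\times C(\overline\Omega)\to C(\overline\Omega),\qquad
T(\lambda,u)=K\big((\lambda c+1)u+h\big).
\]
Clearly $\Sigma=\{(\lambda,u):u=T(\lambda,u)\}$.

\begin{prop}\label{index}
If $u_0$ solves $(P_0)$, its index as a fixed point of $T(0,\cdot)$ is $1$.
\end{prop}

\begin{proof}
For $t\in[0,1]$, a fixed point of $u\mapsto T(0,u_0+t(u-u_0))$ satisfies
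\[
-\Delta u=\mu|\nabla u|^2+h-(1-t)(u-u_0).
\]
So does $u_0$, and therefore $u=u_0$ by Corollary \ref{unique}. This homotopy
joins $T(0,\cdot)$ to the constant map $u_0$.
\end{proof}

\section{A priori bounds in the half space $\{\lambda>0\}$}\label{S6}

In this section (A2) is assumed.

\begin{lem}\label{sign}
Solutions of $(P_\lambda)$ with $\lambda<\gamma_1$ are nonnegative, and
$(P_{\gamma_1})$ has no solution.
\end{lem}

\begin{proof}
Testing with $u^-$ gives $\|u^-\|^2\le\lambda\int c(u^-)^2$, so $u^-=0$ when
$\lambda<\gamma_1$. When $\lambda=\gamma_1$, testing with $\varphi_1$ gives
$\int(\mu|\nabla u|^2+h)\varphi_1=0$, which is impossible.
\end{proof}

The next lemma exhibits a function that cannot be small in $L^q$, although its
integral against $\varphi_1$ is exponentially small in $\|u\|_\infty$.

\begin{lem}\label{key}
Let $u$ solve $(P_\lambda)$ with $0<\lambda<\gamma_1$. Put $M=\|u\|_\infty$,
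$V=\lambda cu+h$ and $F=Ve^{\mu_1(u-M)}$. Then
\begin{equation}\label{two}
1-e^{-\mu_2M}\le C\|F\|_q\qquad\text{and}\qquad
\int F\varphi_1\le Ce^{2\gamma_1/\lambda-\mu_1M},
\end{equation}
with $C$ independent of $u$, $\lambda$ and $h$.
\end{lem}

\begin{proof}
We have $u\ge0$ and $V\ge0$. By \eqref{exp},
\[
-\Delta(e^{\mu_2u}-1)\le\mu_2Ve^{\mu_2u}\le\mu_2e^{\mu_2M}F,
\]
and \eqref{sup} gives the first inequality. Next,
$-\Delta(e^{\mu_1u}-1)\ge\mu_1Ve^{\mu_1u}$, and testing with $\varphi_1$ gives
\begin{equation}\label{eig}
\mu_1\int Ve^{\mu_1u}\varphi_1\le\gamma_1\int c\,(e^{\mu_1u}-1)\varphi_1.
\end{equation}
Where $\mu_1u\ge2\gamma_1/\lambda$ we have $\gamma_1c\le\mu_1V/2$, so this part of
the right-hand side is absorbed by the left. The remaining part is at most
$\gamma_1e^{2\gamma_1/\lambda}\int c\varphi_1$.
\end{proof}

\begin{prop}\label{bound}
If {\rm(B)} holds, there is $C>0$ such that $\|u\|_\infty\le C/\lambda$ for all
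$(\lambda,u)\in\Sigma$ with $0<\lambda<\gamma_1$.
\end{prop}

\begin{proof}
We may assume $M\ge1$, and then $\|F\|_p\le CM$. Define $s$ by
$\frac1q=\theta+\frac{1-\theta}p+\frac1s$, where $\theta>0$ is so small that
$0<\theta s\le\varepsilon$. By \eqref{two} and H\"older's inequality,
\[
1\le C\|F\|_q\le C\,\|F\varphi_1\|_1^\theta\,\|F\|_p^{1-\theta}\,
\|\varphi_1^{-\theta}\|_s\le CM\,e^{\theta(2\gamma_1/\lambda-\mu_1M)}.
\]
Thus $\mu_1M\le2\gamma_1/\lambda+C+C\ln M$, and the bound follows.
\end{proof}

\begin{lem}\label{lip}
If $\partial\Omega$ is Lipschitz, then {\rm(B)} holds.
\end{lem}

\begin{proof}
This is the usual chain of balls argument. Let $a(x)$ be the mean of $\varphi_1$
on $B_{\delta(x)}(x)$. Since $\varphi_1$ is superharmonic, its means decrease with
the radius. Hence $\varphi_1\ge a$ and, if $|x'-x|\le\delta(x)/2$,
\[
a(x)\ge2^{-N}(\varphi_1)_{B_{\delta(x)/2}(x')}\ge2^{-N}a(x').
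\]
Moving along the axis of an interior cone, one reaches a fixed compact subset of
$\Omega$ from $x$ in at most $C(1+|\ln\delta(x)|)$ such steps. So
$\varphi_1\ge\delta^b/C$ for some $b>0$. Finally $\delta^{-1/2}\in L^1(\Omega)$.
\end{proof}

\section{Proofs of the main theorems}\label{S7}

\begin{proof}[Proof of Theorem \ref{T1}]
Point 1) follows from Corollaries \ref{neg} and \ref{unique}. The latter also
shows that $\lambda\mapsto u_\lambda$ is locally bounded on $]-\infty,0[$. By
compactness and uniqueness, this map is continuous. The closure of its graph is
the continuum of Point 2). If $(P_0)$ has a solution, it is unique and the same
argument applies on $]-\infty,0]$. If $\|u_\lambda\|_\infty$ does not tend to
infinity as $\lambda\to0^-$, compactness provides a solution of $(P_0)$. This
proves Point 3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Corollary \ref{unique} and Proposition \ref{index}, Theorem \ref{cont} applies.
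Put $\CC=\CC^-\cup\CC^+$. On $\CC^-$ we have $\|u\|_\infty\le2\|u_0\|_\infty$.
Being connected and unbounded, $\CC^-$ therefore projects onto $]-\infty,0]$.
Together with uniqueness, this gives Point 1) and shows that $\CC^-$ is the graph
of $\lambda\mapsto u_\lambda$. The unbounded set $\CC^+$ meets $\{\lambda=0\}$ only
at $(0,u_0)$, so it contains a point with $\lambda>0$. Point 2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $\CC$ is connected, Lemma \ref{sign} gives
$\CC\subset\{\lambda<\gamma_1,\ u\ge0\}$. By Proposition \ref{bound},
$\CC\cap\{\lambda\ge\Lambda\}$ is compact for every $\Lambda>0$. Hence
$\overline\lambda=\sup\Proj\CC$ is attained, which gives Point 1). Since $\CC^+$ is
unbounded, Point 2) follows too.

Let $R=\|u_0\|_\infty+1$. By compactness and the uniqueness of $u_0$, there is
$\lambda_0>0$ such that
\begin{equation}\label{sphere}
\|u\|_\infty\ne R\quad\text{for all }(\lambda,u)\in\Sigma
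\text{ with }0\le\lambda\le\lambda_0.
\end{equation}
Fix $\lambda\in\,]0,\lambda_0[$. The set $\{(\lambda',u)\in\CC^+:\lambda'\le\lambda\}$
splits into two closed parts, on which $\|u\|_\infty<R$ and $\|u\|_\infty>R$
respectively. The first contains $(0,u_0)$, and the second is nonempty by Point
2). If either had no point with $\lambda'=\lambda$, it would also be open in the
connected set $\CC^+$, which is impossible. So each contains a solution of
$(P_\lambda)$. In particular $\lambda_0\le\overline\lambda$.
\end{proof}

\section{Appendix: Proof of Theorem \ref{T4}}

\begin{proof}[Proof of Point 1)]
The first assertion follows from Lemma \ref{sign}. Property \eqref{sphere} did not
use (B). With Proposition \ref{index}, it shows that $I-T(\lambda,\cdot)$ has
degree $1$ on the ball $\{\|u\|_\infty<R\}$ for small $\lambda>0$.

To find a larger ball with degree $0$, we use the standard device of adding a
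source term (compare \cite{BT}). Replace $h$ by $h+tc$ with
$0\le t\le\gamma_1/\mu_1$, and let $0<\lambda<\gamma_1$. Then $V\ge tc$, so by
\eqref{eig} there is no solution for $t=\gamma_1/\mu_1$. Put $a=3\gamma_1/\mu_1$.
Suppose that there are solutions $u_n$, for some values $t_n$ and
$\lambda_n\to0^+$, with $\lambda_n\|u_n\|_\infty=a$. By \eqref{two},
\[
\int F_n\varphi_1\le Ce^{-\gamma_1/\lambda_n}\to0,
\]
so $F_n\to0$ in measure. Since $0\le F_n\le2ac+h$, it follows that
$\|F_n\|_q\to0$. This contradicts the first inequality in \eqref{two}.

Hence, for small $\lambda>0$, the degree of $I-T(\lambda,\cdot)$ on
$\{\|u\|_\infty<a/\lambda\}$ is $0$. So $(P_\lambda)$ has one solution of norm less
than $R$ and one of norm greater than $R$. Both are nonnegative. By compactness
and the uniqueness of $u_0$, the second norm tends to infinity as
$\lambda\to0^+$.
\end{proof}

For Point 2) we construct, in a cusp, an unbounded solution $u^*$ for $\lambda=1$
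whose linearization satisfies the maximum principle. That such a solution ends the
minimal branch is an idea of Brezis and V\'azquez \cite{BV}. Here the maximum
principle comes from letting $\mu$ oscillate in phase with $\nabla u^*$. On
average, the drift $2\mu\nabla u^*$ then points away from the tip of the cusp.

\begin{proof}[Proof of Point 2)] We proceed in six steps.

\smallskip\noindent{\bf Step 1.} {\it The domain.}
Let $U(t)=\cos t+(1+t^2)^{3/8}$. Choose a ball
$\omega=\{|y|<\rho\}\subset\R^{N-1}$ so small that its first Dirichlet eigenvalue
$\Lambda$ satisfies
\[
P(t):=\Lambda-U''-U'^2\ge1\quad\text{on }\R.
\]
Let $\psi(y)>0$ be a first eigenfunction. It is radially decreasing, and
$\nabla\psi\ne0$ on $\partial\omega$. Write $\xi=(t,y)$ and $Z=\R\times\omega$. Fix
$\xi_0=(0,y_0)$ with $|y_0|=2\rho$, and put $r=|\xi-\xi_0|$. Let $\Omega$ be the
image of $Z$ under the inversion $x=(\xi-\xi_0)/r^2$. It is a bounded domain.

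The tangent hyperplanes of the convex set $Z$ are at distance at most $3\rho$ from
$\xi_0$. The inversion maps the exterior half spaces they bound to half spaces,
exteriors of balls, or balls of radius at least $1/(6\rho)$. All of these have $0$
on their boundary. So $\Omega$ has the uniform exterior ball property, also at
the cusp point $0$.

We identify functions on $\Omega$ and on $Z$. In Steps 2--5 derivatives are taken
in $\xi$. We have $dx=r^{-2N}d\xi$, $|\nabla_xu|^2=r^4|\nabla u|^2$ and
$\Delta_x=r^4\mathcal D$, where
\[
\mathcal D=\Delta-2(N-2)\frac{\nabla r}r\cdot\nabla,\qquad
\mathcal D(r^{N-2}f)=r^{N-2}\Delta f.
\]

\smallskip\noindent{\bf Step 2.} {\it The function $u^*$.}
Put $E=r^{N-2}e^U$, $w=E\psi$ and $u^*=\ln(1+w)$. Then $u^*$ is smooth on
$\overline Z$, zero on $\partial Z$, unbounded, and $O(1+|t|)$. For a small
$\ell>0$, fixed in Step 3, let
\[
\mu=\tfrac34+\tfrac14\sin|t|\ \text{ on }\{\psi\ge\ell\},\qquad
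\mu=1\ \text{ on }\{\psi<\ell\}.
\]
Thus $\frac12\le\mu\le1$. Since $-\mathcal Dw=Pw$,
\begin{equation}\label{star}
-\mathcal Du^*=\mu|\nabla u^*|^2+V^*,\qquad
V^*:=\frac{Pw}{1+w}+(1-\mu)|\nabla u^*|^2.
\end{equation}
The function $V^*$ is positive. It is also bounded, because
$|\nabla u^*|\le|\nabla\ln w|$ is bounded on $\{\psi\ge\ell\}$. Define
\[
L=-\mathcal D-2\mu\nabla u^*\cdot\nabla.
\]

\smallskip\noindent{\bf Step 3.} {\it There are $\sigma>0$ and a smooth
$\Theta\ge1$ on $\overline Z$, growing exponentially in $|t|$, with
$L\Theta\ge\sigma\Theta$.}
Let $g(t)\ge0$ be smooth and even, with
\[
g'(t)=\tfrac1{100}\exp\big(-\tfrac32\cos t-\tfrac18\sin2t\big)
\quad\text{for }t\ge1.
\]
For $t\ge1$ we have $g'<\frac18$ and, for some constant $\kappa>0$,
\begin{equation}\label{drift}
-g''-g'^2+\big(\tfrac32+\tfrac12\sin t\big)g'\sin t
=g'\big(\tfrac14-g'\big)\ge3\kappa.
\end{equation}
Let $\Phi=e^{g(t)+\eta|y|^2}$, where $\eta>0$ satisfies
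$2(N-1)\eta+4\eta^2\rho^2\le\kappa$. As $t\to+\infty$,
\[
\nabla u^*=\frac w{1+w}\big((-\sin t,0)+o(1)\big)+\frac{\nabla\psi}{E^{-1}+\psi}.
\]
Therefore, with $o(1)$ uniform in $y$ and $\ell$,
\[
\frac{L\Phi}\Phi\ge\Big[-g''-g'^2+\frac{2\mu w}{1+w}\,g'\sin t\Big]-\kappa
+\frac{4\eta\mu\,|y||\nabla\psi|}{E^{-1}+\psi}+o(1).
\]
The bracket is bounded independently of $\ell$. On $\{\psi<\ell\}$, with $\ell$
small, the last fraction is at least $1/(C\ell)$ once $E\ge1/\ell$, with $C$
independent of $\ell$. So we can fix $\ell$ such that $L\Phi\ge\kappa\Phi$ there
for large $t$. On $\{\psi\ge\ell\}$, $w\to\infty$ uniformly, so the bracket is at
least $3\kappa+o(1)$ by \eqref{drift}. All the data are even in $t$. Hence
$L\Phi\ge\kappa\Phi$ for $|t|\ge t_0$, for some $t_0$.

Next, by \eqref{star}, $\Psi=1-e^{-2u^*}$ satisfies
\[
L\Psi=2e^{-2u^*}\big(V^*+(2-\mu)|\nabla u^*|^2\big)\ge
2e^{-2u^*}\Big(\frac w{1+w}+|\nabla u^*|^2\Big).
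\]
The right-hand side is continuous and positive on $\overline Z$. So, for a large
constant $b$, the function $\Theta=\Phi+b\Psi$ satisfies
$L\Theta\ge\kappa\Phi\ge\kappa\Theta/(1+b)$ in all of $Z$.

\smallskip\noindent{\bf Step 4.} {\it The coefficients $c$ and $h$.}
Choose $D>0$ so large that $\hat c:=V^*/(u^*+D)\le\sigma/3$. Set $c=r^4\hat c$ and
$h=Dc$. The equation in $(P_\lambda)$ becomes
\begin{equation}\label{cyl}
-\mathcal Du=\hat c\,(\lambda u+D)+\mu|\nabla u|^2,
\end{equation}
and $u^*$ solves \eqref{cyl} for $\lambda=1$.

For large $|t|$ we have $u^*\ge U/2$ where $\psi\ge e^{-U/2}$, and the rest of
$\omega$ has measure $O(e^{-U/2})$. Hence
\[
\int_\Omega c^p\,dx=\int_Zr^{4p-2N}\hat c^{\,p}\,d\xi\le
C\int_\R(1+|t|)^{4p-2N-3p/4}\,dt.
\]
For $p=N/2$ the exponent is $-3N/8<-1$. So the integral is finite for some
$p>N/2$, and (A2) holds.

\smallskip\noindent{\bf Step 5.} {\it Comparison with $u^*$.}
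We first prove a maximum principle. Let $\zeta\in C(\overline Z)\cap H^1_{loc}(Z)$
vanish on $\partial Z$, with $\zeta^+=O(1+|t|)$ and $L\zeta\le2\hat c\,\zeta$ in
$\{\zeta>0\}$. Then $\zeta\le0$. Indeed, suppose that $\tau=\sup\zeta/\Theta>0$.
The nonempty open set $\{\zeta>\frac23\tau\Theta\}$ is relatively compact in $Z$,
and on it
\[
L\big(\zeta-\tfrac23\tau\Theta\big)\le
2\hat c\,\tau\Theta-\tfrac23\tau\sigma\Theta\le0.
\]
This contradicts the weak maximum principle for operators with bounded drift
\cite[Theorem 8.1]{GT}. There are two consequences.

(a) {\it $(P_1)$ has no solution.} If $u$ were one, $\zeta=u^*-u$ would satisfy
$L\zeta=\hat c\,\zeta-\mu|\nabla\zeta|^2\le\hat c\,\zeta$. Then $u^*\le u$, although
$u^*$ is unbounded.

(b) {\it Let $u\in X\cap C(\overline\Omega)$ be a subsolution of \eqref{cyl} that
vanishes on $\partial\Omega$, with $\lambda\le1$. If $\lambda\le0$, or if
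$u\le u^*+1$, then $u\le u^*$.} Indeed, $z=u-u^*$ satisfies
$Lz\le\hat c\,(\lambda u-u^*)+|\nabla z|^2$. So $\zeta=e^z-1$ satisfies
\[
L\zeta\le\hat c\,(\lambda u-u^*)e^z.
\]
On $\{z>0\}$ the right-hand side is negative in the first case. In the second case
it is at most $\hat c\,ze^z\le2\hat c\,\zeta$.

\smallskip\noindent{\bf Step 6.} {\it Conclusion.}
Since $c>0$, Theorem \ref{T1} gives a solution $u_\lambda$ for each $\lambda<0$. By
Lemma \ref{sign} and (b), $0\le u_\lambda\le u^*$. With $M=\|u_\lambda\|_\infty$,
\eqref{exp} and \eqref{sup} give
\[
1-e^{-M}\le C\|he^{u_\lambda-M}\|_q\le C\big\|h\min\{1,e^{u^*-M}\}\big\|_q.
\]
The last norm tends to $0$ as $M\to\infty$, so $M$ stays bounded as
$\lambda\to0^-$. By Theorem \ref{T1}, $(P_0)$ has a solution $u_0$, and
$u_0\le u^*$.

The set $S=\{(\lambda,u)\in\Sigma:\lambda<1,\ u\le u^*\}$ is closed in $\Sigma$ by
(a) and open in $\Sigma$ by (b). So it contains the component of $(0,u_0)$. Let
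$(\lambda,u_1),(\lambda,u_2)\in S$. By the convexity of $|\cdot|^2$, the function
$v_s=u_1+s(u_2-u_1)$ is a subsolution of \eqref{cyl} for every $s\ge1$. The set of
$s\ge1$ such that $v_s\le u^*$ contains $1$. It is closed, and it is open in
$[1,\infty[$ by (b). Thus $v_s\le u^*$ for all $s\ge1$, which forces $u_2\le u_1$.
By symmetry, $u_1=u_2$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{T3} uses (B) only to bound the solutions with $\lambda$
away from $0$. So the a priori bound \cite[Proposition 6.1]{ACJT} also fails in
this example.
\end{remark}

\end{document}
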